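\documentclass[reqno, 12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\WA}{WA}

\begin{document}
\title[Hasse failures for quartic del Pezzo surfaces]{The Order of Magnitude of Hasse Failures in a Family of Quartic del Pezzo Surfaces}
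\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mitankin and Salgado studied the quartic del Pezzo surfaces cut out on the cone $x_0x_1=x_2x_3$ in $\PP^4$ by a diagonal quadric. They showed that $O(B^{9/2})$ of those of height at most $B$ violate the Hasse principle. We prove that the true order of magnitude is $B^{7/2}(\log B)^{1/2}$. The number of surfaces that have a rational point and satisfy weak approximation has the same order.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety $X$ over $\QQ$ fails the Hasse principle if it has a point over every completion of $\QQ$ but no rational point. It satisfies weak approximation if $X(\QQ)$ is dense in $X(\A_\QQ)=\prod_{p\le\infty}X(\QQ_p)$. Del Pezzo surfaces of degree at least five obey both principles. Those of degree four, the smooth intersections of two quadrics in $\PP^4$, need not. For example, the calculations of \S\ref{LB} show that the surface
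\begin{equation}\label{example}
 x_0x_1=x_2x_3,\qquad 17x_0^2+2x_1^2+11x_2^2+3x_3^2=x_4^2
\end{equation}
fails the Hasse principle.

This paper determines how often such failures occur in a family containing \eqref{example}. Questions of this kind have been answered for Ch\^atelet surfaces by de la Bret\`eche and Browning \cite{BB14}, and for quartic del Pezzo surfaces of Birch and Swinnerton-Dyer type by Jahnel and Schindler \cite{JS16}. In both cases the quadratic field responsible for the obstruction is fixed. When that field moves with the coefficients, failures tend to be rarer by a power of the height. Sharp results in that situation have been obtained for twists of a single surface, notably for diagonal K3 surfaces by Gvirtz, Loughran and Nakahara \cite{GLN22} and by Santens \cite{San23}. In the family considered here, both the field and the geometric isomorphism class of the surface vary.

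For $\ba=(a_0,\dots,a_4)\in\ZZ^5$ put $d=a_0a_1-a_2a_3$, and let $X_\ba\subseteq\PP^4$ be given by
\begin{equation}\label{X}
 X_\ba:\quad x_0x_1-x_2x_3=0,\qquad a_0x_0^2+a_1x_1^2+a_2x_2^2+a_3x_3^2+a_4x_4^2=0.
\end{equation}
Let $\cF$ be the set of primitive $\ba$ with $a_0a_1a_2a_3a_4d\ne0$. For these $X_\ba$ is a del Pezzo surface of degree four, and its height is $|\ba|=\max|a_i|$. We define
\begin{align*}
 N_{\HP}(B)&=\#\{\ba\in\cF : |\ba|\le B,\ X_\ba(\A_\QQ)\neq\emptyset,\ X_\ba(\QQ)=\emptyset\},\\
 N_{\WA}(B)&=\#\{\ba\in\cF : |\ba|\le B,\ X_\ba(\A_\QQ)\neq\emptyset,\ X_\ba(\QQ)\text{ is dense in }X_\ba(\A_\QQ)\}.
\end{align*}

Mitankin and Salgado \cite{MS22} proved that a positive proportion of these surfaces are everywhere locally soluble, and that almost all of those have Brauer group of order two modulo constants and fail weak approximation. They also obtained the bound $N_{\HP}(B)\ll B^{9/2}$. Our first result saves almost a further factor of $B$.

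\begin{theorem}\label{Th1}
For $B\ge2$ we have
\[
 N_{\HP}(B)+N_{\WA}(B)\ll B^{\frac72}(\log B)^{\frac12}.
\]
\end{theorem}

For a lower bound we consider the subfamily $\cF'$ of those $\ba\in\cF$ for which $a_0,\dots,a_3$ and $d$ are positive and $-a_4d$ is a square. Let $N'_{\HP}(B)$ and $N'_{\WA}(B)$ be the corresponding counting functions.

\begin{theorem}\label{Th2}
For all sufficiently large $B$ we have
\[
 N'_{\HP}(B)\gg B^{\frac72}(\log B)^{\frac12}
 \quad\text{and}\quad
 N'_{\WA}(B)\gg B^{\frac72}(\log B)^{\frac12}.
\]
\end{theorem}

Together the two theorems determine the order of magnitude.

\begin{corollary}
As $B\to\infty$ we have
\[
 N_{\HP}(B)\asymp N_{\WA}(B)\asymp B^{\frac72}(\log B)^{\frac12}.
\]
\end{corollary}

These results are unconditional. They count all failures of the Hasse principle, since the Brauer--Manin obstruction is known to be the only one for the surfaces \eqref{X}. We do not prove an asymptotic formula.

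The upper bound uses the principle that a single suitable prime of bad reduction makes a Brauer class non-constant on local points, and so removes the obstruction. This is due to Colliot-Th\'el\`ene, Kanevsky and Sansuc \cite{CKS87}. It was turned into a counting method by Bright, Browning and Loughran \cite{BBL16}, and applied by Mitankin \cite{Mit17} to affine quadrics and in \cite{MS22} to the present family. We apply it to the primes dividing $a_4$ and $d$ simultaneously. Up to signs and small factors, it forces
\[
 a_4=mj^2,\qquad d=mk^2
\]
with $m$ squarefree, and this accounts for $B^{7/2}$. At the primes dividing $mk$ there are further conditions on the quadratic characters of $a_0$, $a_2$ and $a_3$. They hold with probability $5/8$ when $p\mid m$, and with probability $7/8$ when $p\mid k$ and $p\nmid m$. The exponent of the logarithm is $5/8+7/8-1$. We impose these conditions on the determinant equation $a_0a_1-a_2a_3=mk^2$ by means of Kloosterman sums, and we control the global sign of the obstruction by means of Sali\'e sums.

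In \S\ref{BM} we describe the Brauer--Manin obstruction on $X_\ba$ and state Proposition~\ref{Prop}, which contains the local conditions. In \S\ref{UB} we prove Proposition~\ref{Prop} and Theorem~\ref{Th1}. Theorem~\ref{Th2} is proved in \S\ref{LB}.

We write $\tau$, $\omega$, $\mu$ and $\varphi$ for the usual arithmetic functions, and we set $\psi(n)=|n|/\varphi(|n|)$. The letter $\ve$ denotes an arbitrarily small positive number, on which implied constants may depend.

\section{The Brauer--Manin obstruction}\label{BM}

Fix $\ba\in\cF$ and write $X=X_\ba$. The substitution $(x_0,\dots,x_4)=(su,tv,sv,tu,w)$ exhibits $X$ as a conic bundle $\pi:X\to\PP^1$. The fibre over $(s:t)$ is
\begin{equation}\label{conic}
 fu^2+gv^2+a_4w^2=0,\qquad f=a_0s^2+a_3t^2,\quad g=a_2s^2+a_1t^2.
\end{equation}
We have
\begin{equation}\label{ident}
 a_0g-a_2f=dt^2,\qquad a_1f-a_3g=ds^2,
\end{equation}
so there are exactly four singular geometric fibres. For conic bundles over $\PP^1$ with four singular geometric fibres, a theorem of Colliot-Th\'el\`ene and Salberger states that $X(\QQ)$ is dense in the Brauer--Manin set $X(\A_\QQ)^{\Br}$; see \cite{CT90}. Put
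\[
 \theta=-a_0a_4d,\qquad \alpha=(f/t^2,\theta)\in\Br\QQ(\PP^1).
\]
The Brauer group of $X$ is computed in \cite{MS22}. We include a proof of the part that we use.

\begin{lemma}\label{Brauer}
The class $\pi^*\alpha$ lies in $\Br X$. If $f$ or $g$ is irreducible over $\QQ$, then it generates $\Br X$ modulo constant classes.
\end{lemma}

\begin{proof}
By \cite[\S11.3]{CTS21}, $\Br X$ consists of the classes $\pi^*\beta$ with $\beta\in\Br\QQ(\PP^1)$ subject to the following conditions. The class $\beta$ is unramified under the smooth fibres. Under a singular fibre, its residue is either trivial or the quadratic character that splits the fibre.

By \eqref{ident}, this character is given by $\theta$ at the zeros of $f$ and by $-a_1a_4d$ at the zeros of $g$. The first claim follows.

Now let $\beta$ be as above, and assume that one of $f$, $g$ is irreducible. The residue of $\beta$ at the corresponding quadratic point is given by a rational number, so its corestriction to $\QQ$ is trivial. If the other form is reducible, Faddeev's reciprocity law therefore shows that the residues at its two zeros agree. Hence $\beta$ has the same residues as a combination of $\alpha$ and the class of the generic fibre, and differs from that combination by a constant. The class of the generic fibre is killed by $\pi^*$.
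\end{proof}

For $p\le\infty$ let $(\cdot,\cdot)_p\in\{\pm1\}$ be the Hilbert symbol. A smooth fibre \eqref{conic} has a $\QQ_p$-point precisely when $(-a_4f,-a_4g)_p=1$. Define
\[
 \cH_p=\left\{(f,\theta)_p\ :\ (s,t)\in\QQ_p^2,\ fg\neq0,\ (-a_4f,-a_4g)_p=1\right\},
\]
where $f$ and $g$ are evaluated at $(s,t)$. The points on smooth fibres are dense in $X(\QQ_p)$, and the evaluation of a Brauer class is locally constant. Thus $\cH_p$ is the set of values of $\pi^*\alpha$ on $X(\QQ_p)$. In particular, it is empty if and only if $X(\QQ_p)$ is.

We call $\ba$ \emph{rigid} if $\#\cH_p=1$ for every $p\le\infty$. In this case $\cH_p=\{1\}$ for almost all $p$, and we let $\sigma(\ba)\in\{\pm1\}$ be the product of the elements of all the $\cH_p$.

\begin{remark}\label{Rem}
If $\ba$ is rigid and $\sigma(\ba)=-1$, then $X$ fails the Hasse principle. If $\ba$ is rigid, $\sigma(\ba)=1$ and $f$ or $g$ is irreducible, then $X(\A_\QQ)^{\Br}=X(\A_\QQ)\ne\emptyset$, so $X$ satisfies weak approximation.

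Suppose that $X(\A_\QQ)\neq\emptyset$ and that $\ba$ is not rigid. Then $\cH_p=\{\pm1\}$ for some $p$, so some ad\`elic points are orthogonal to $\pi^*\alpha$ and some are not. Hence weak approximation fails. If $f$ or $g$ is irreducible, it also follows that $X(\QQ)\neq\emptyset$.
\end{remark}

The next result describes rigidity at the primes that govern the count.

\begin{proposition}\label{Prop}
Let $p$ be an odd prime not dividing $a_0a_1a_2a_3$. Put $i=v_p(a_4)$, $l=v_p(d)$ and
\[
 \chi_2=\Big(\frac{-a_0a_2}{p}\Big),\qquad
 \chi_3=\Big(\frac{-a_0a_3}{p}\Big),\qquad
 \chi_\theta=\Big(\frac{\theta p^{-i-l}}{p}\Big).
\]
\begin{enumerate}
\item[\emph{(i)}] If $i$ is even and $l$ is odd, or if $i$ is odd, $l=0$ and $p\ge17$, then $\cH_p=\{\pm1\}$.
\item[\emph{(ii)}] If $i$ and $l$ are odd, then
\[
 \cH_p=\begin{cases}
 \emptyset&\text{if }\chi_2=\chi_3=-1,\\
 \{\pm1\}&\text{if }(\chi_2,\chi_3,\chi_\theta)=(1,1,-1),\\
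 \{-1\}&\text{if }(\chi_2,\chi_3,\chi_\theta)=(-1,1,-1),\\
 \{1\}&\text{otherwise}.
 \end{cases}
\]
\item[\emph{(iii)}] If $i$ and $l$ are even and $l\ge2$, then $\cH_p=\{\pm1\}$ if $(\chi_2,\chi_3,\chi_\theta)=(1,1,-1)$, and $\cH_p=\{1\}$ otherwise.
\end{enumerate}
\end{proposition}

Thus $\#\cH_p=1$ for five of the eight sign patterns in case (ii), and for seven of them in case (iii).

\section{Proof of Theorem~\ref{Th1}}\label{UB}

We first prove Proposition~\ref{Prop}. Take $(s,t)\in\ZZ_p^2$ primitive with $fg\ne0$, and put $\nu=v_p(f)$. The value $\nu=0$ always occurs. Positive values occur if and only if $\chi_3=1$, and then $f(s,1)$ takes every value in $p\ZZ_p$.

If $\nu<l$, then \eqref{ident} gives $g/f\equiv a_2/a_0$ mod $p$. Since $(x,y)_p=(x,-xy)_p$, we obtain
\begin{equation}\label{small}
 (-a_4f,-a_4g)_p=\chi_2^{\,i+\nu}\qquad(\nu<l).
\end{equation}
If $\nu>l$, then $t$ is a unit, and \eqref{ident} shows that $-a_4g/\theta$ is a square in $\QQ_p$. Hence
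\begin{equation}\label{large}
 (-a_4f,-a_4g)_p=(-a_4f,\theta)_p\qquad(\nu>l).
\end{equation}
For later use we note that \eqref{large} only requires $p\nmid2a_0$.

In case (i) the valuation of $\theta$ is odd, so $(f,\theta)_p=(\frac fp)$ when $\nu=0$. If $i$ is even and $l$ is odd, every fibre with $\nu=0$ is soluble by \eqref{small}. As $f$ represents every non-zero element of $\FF_p$, both signs occur.

Now let $i$ be odd, $l=0$ and $p\ge17$. A fibre with $p\nmid fg$ is soluble if $-fg$ is a square mod $p$. For $c\in\FF_p^\times$ the equations $f=cy^2$, $g=-cz^2$ define a smooth curve of genus one in $\PP^3$ over $\FF_p$. It has at least $p+1-2\sqrt p>8$ points, and at most $8$ of them satisfy $yz=0$. Any other point gives a soluble fibre with $(\frac fp)=(\frac cp)$. This proves (i).

In cases (ii) and (iii) the valuation of $\theta$ is even. Therefore $(f,\theta)_p=\chi_\theta^{\,\nu}$, and the right hand side of \eqref{large} is $\chi_\theta^{\,i+\nu}$.

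Consider (ii). If $\chi_3=-1$, then only $\nu=0$ occurs, and the claim follows from \eqref{small}. Suppose that $\chi_3=1$. By \eqref{ident} we can choose $s$ so that $f(s,1)$ and $g(s,1)$ both have valuation one, since this excludes at most one non-zero residue for $f(s,1)/p$. The corresponding fibre is soluble, so $\chi_\theta\in\cH_p$. If $\chi_\theta=1$, then $\cH_p=\{1\}$. If $\chi_\theta=-1$, then $1\in\cH_p$ precisely when some fibre with even $\nu$ is soluble. Such a fibre has $\nu\ne l$, so by \eqref{small} and \eqref{large} one exists if and only if $\chi_2=1$.

Finally consider (iii). The fibres with $\nu=0$ are soluble, so $1\in\cH_p$. We have $-1\in\cH_p$ precisely when $\chi_\theta=-1$ and some fibre with odd $\nu$ is soluble. When $\chi_\theta=-1$, \eqref{large} excludes odd $\nu>l$. By \eqref{small}, a soluble fibre with odd $\nu<l$ exists if and only if $\chi_2=\chi_3=1$. This completes the proof of Proposition~\ref{Prop}.
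\medskip

The proof of Theorem~\ref{Th1} needs three analytic lemmas. The first is a standard consequence of the bound
\begin{equation}\label{Weil}
 \sum_{\substack{y\bmod n\\(y,n)=1}}\chi(y)\exp\Big(2\pi \mathrm{i}\,\frac{u\bar y+vy}{n}\Big)\ll n^{\frac12+\ve}(u,v,n)^{\frac12}
\end{equation}
for Kloosterman and Sali\'e sums \cite[Chapters~11 and~12]{IK04}. Here $\chi$ is either the principal character mod $n$ or, for odd $n$, the Jacobi symbol $(\frac{\cdot}{n})$.

\begin{lemma}\label{hyperbola}
Let $(D,n)=1$, and let $I$, $J$ be finite arithmetic progressions whose common differences are coprime to $n$. Let $\chi$ be as in \eqref{Weil}. Put $\delta_\chi=1$ if $\chi$ is principal and $\delta_\chi=0$ otherwise. Then
\[
 \sum_{\substack{x\in I,\ y\in J\\ xy\equiv D\bmod n}}\chi(y)
 =\delta_\chi\frac{\varphi(n)}{n^2}\,\#I\,\#J
 +O\Big(n^{\frac12+\ve}\Big(1+\frac{\#I+\#J}{n}\Big)\Big).
\]
\end{lemma}

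\begin{proof}
Put $\widehat I(u)=\sum_{x\in I}\exp(-2\pi \mathrm{i}ux/n)$, and define $\widehat J$ likewise. The sum equals
\[
 n^{-2}\sum_{u,v\bmod n}\widehat I(u)\widehat J(v)K(uD,v),
\]
where $K(u,v)$ is the sum in \eqref{Weil}. The term $u=v=0$ is the main term. Multiplication by the common difference of $I$ permutes the residues $u$ and preserves $(u,n)$. Hence
\[
 \sum_{u\not\equiv0}|\widehat I(u)|(u,n)^{\frac12}\ll n\sum_{1\le u\le n}\frac{(u,n)^{\frac12}}{u}\ll n^{1+\ve},
\]
and the same holds for $J$. The lemma now follows from \eqref{Weil}.
\end{proof}

\begin{lemma}\label{det}
Let $0<|d|\le2B^2$. Let $b,q\le B$ be coprime positive integers with $b$ squarefree, and fix a class in $((\ZZ/q\ZZ)^\times)^3$. The number of quadruples of non-zero integers satisfying
\[
 a_0a_1-a_2a_3=d,\qquad |a_1|,|a_2|,|a_3|\le|a_0|\le B,\qquad b\mid a_0a_1a_2a_3,
\]
and with $(a_0,a_2,a_3)$ in the given class, is
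\[
 \ll\frac{\tau(b)^5\psi(d)B^2}{bq^3}+bB^{\frac32+\ve}.
\]
\end{lemma}

\begin{proof}
There are $\tau(b)^2$ factorisations $b=b_0b_1b_2b_3$. We fix one, and count the solutions with $b_i\mid a_i$ for each $i$.

Fix $a_0$, and put $n=|a_0|b_1$ and $\gamma=(n,d)$. Then $a_2a_3\equiv-d$ mod $n$, so $\gamma=\gamma_2\gamma_3$ for some $\gamma_2\mid a_2$ and $\gamma_3\mid a_3$. Fix this factorisation as well. The integers $x=a_2/\gamma_2$ and $y=a_3/\gamma_3$ satisfy
\[
 xy\equiv-d/\gamma \bmod n/\gamma,\qquad (d/\gamma,n/\gamma)=1.
\]
Put $b_i'=b_i/(b_i,\gamma_i)$ for $i=2,3$. Then $b_2'\mid x$ and $b_3'\mid y$, so there are no solutions unless $b_2'b_3'$ is coprime to $n/\gamma$. Moreover, $x$ lies in a progression with common difference $qb_2'$ and $O(1+|a_0|/(\gamma_2qb_2'))$ terms, and similarly for $y$.

We apply Lemma~\ref{hyperbola} with modulus $n/\gamma$ and the principal character, and then sum over the factorisations of $\gamma$. Since $(b_2,\gamma_2)(b_3,\gamma_3)$ divides $(a_0,b_2b_3)$, the number of solutions with the given $a_0$ is
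\begin{equation}\label{fixeda0}
 \ll\tau(\gamma)\Big(\frac{B\,(a_0,b_2b_3)}{q^2b_1b_2b_3}+n^{\frac12+\ve}\gamma^{\frac12}\Big).
\end{equation}

We have $\gamma\mid b_1(a_0,d)$ and $\sum_{0<|a_0|\le B}(a_0,d)\ll B\tau(d)$. So the second term in \eqref{fixeda0} contributes $O(bB^{3/2+\ve})$ in total. For the first term we use $\tau(\gamma)\le\tau(b)\tau((a_0,d))$. Summing over the multiples $a_0$ of $b_0$ in the given reduced class mod $q$ gives
\begin{align*}
 \sum_{a_0}\tau((a_0,d))\,(a_0,b_2b_3)
 &\ll\sum_{r\mid d}\ \sum_{r'\mid b_2b_3}r'\Big(\frac{B}{q\,[r,r'b_0]}+1\Big)\\
 &\ll\frac{\tau(b)^2\psi(d)B}{qb_0}+bB^\ve.
\end{align*}
In the last step we used $\sum_{r\mid d}[r,h]^{-1}\le\tau(h)\psi(d)/h$, which follows on grouping the terms according to $(r,h)$. The lemma follows.
\end{proof}

Lemma~\ref{det} is useful only for small $q$, so we cannot use all the primes dividing $d$. The third lemma shows that the smallest ones suffice. Its proof uses a device of Erd\H{o}s \cite{Erd52}.

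Put $Y=B^{1/100}$. If $p_1<\dots<p_s$ are the primes dividing $n$, let $n^\flat=p_1\cdots p_t$ be the longest initial product not exceeding $Y$. Let $\omega_r(n)$ be the number of primes dividing $n$ but not $r$.

\begin{lemma}\label{flat}
Fix $0<\lambda\le1$ and $A\ge0$. For $1\le x\le B^2$ and any positive integer $r$ we have
\[
 \sum_{n\le x}\lambda^{\omega_r(n^\flat)}\psi(n)^A\ll_{\lambda,A}\psi(r)\,x(\log2x)^{\lambda-1}.
\]
\end{lemma}

\begin{proof}
Any non-negative multiplicative function $G$ that is bounded by $C$ on prime powers satisfies
\begin{equation}\label{HT}
 \sum_{n\le x}G(n)\ll_C\frac{x}{\log2x}\exp\Big(\sum_{p\le x}\frac{G(p)}{p}\Big);
\end{equation}
see \cite[Theorem~01]{HT88}. For $G(n)=\lambda^{\omega_r(n)}\psi(n)^A$, the right hand side is $\ll\psi(r)x(\log2x)^{\lambda-1}$.

If $t=s$ or $p_{t+1}>Y^{1/2}$, then $s-t\le400$, and the summand in the lemma is $O(G(n))$.

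Otherwise there is an integer $h\ge2$ such that $Y^{1/(h+1)}<p_{t+1}\le z$, where $z=Y^{1/h}$. Every prime $p\le Y^{1/(h+1)}$ dividing $n$ then divides $n^\flat$. Also, the primes $p\le z$ dividing $n$ have product greater than $Y$. So the summand is at most $\exp(-h)G_h(n)$, where
\[
 G_h(n)=\psi(n)^A\prod_{\substack{p\mid n,\ p\nmid r\\ p\le Y^{1/(h+1)}}}\lambda\ \prod_{\substack{p\mid n\\ p\le z}}p^{1/\log z}.
\]
This function is bounded on prime powers uniformly in $h$, and
\[
 \sum_{p\le x}\frac{G_h(p)-G(p)}{p}\ll\sum_{p\le z}\frac{\log p}{p\log z}+\sum_{Y^{1/(h+1)}<p\le B^2}\frac1p\ll\log h.
\]
We apply \eqref{HT} to each $G_h$. The lemma follows because $\sum_h\exp(-h)h^{O(1)}$ converges.
\end{proof}

We now prove Theorem~\ref{Th1}. The permutations of $x_0,\dots,x_3$ that preserve the cone $x_0x_1=x_2x_3$ act transitively on these four coordinates. At the cost of a factor $4$ we may therefore assume that $|a_1|,|a_2|,|a_3|\le|a_0|$.

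The forms $f$ and $g$ are both reducible only if $-a_0a_3$ and $-a_1a_2$ are squares. This holds for $O(B^{3+\ve})$ vectors $\ba$. By Remark~\ref{Rem}, it remains to count rigid $\ba$.

Write
\begin{equation}\label{factor}
 a_4=\pm me_1j^2,\qquad d=\pm me_2k^2,
\end{equation}
where all the factors are positive and $me_1e_2$ is squarefree. Then $e=e_1e_2$ is the product of the primes at which $a_4d$ has odd valuation. Put
\[
 b=(e,a_0a_1a_2a_3),\qquad c=(e/b,k).
\]
Let $p\ge17$ divide $e/b$. Since $\ba$ is rigid, Proposition~\ref{Prop}(i) shows that $v_p(d)$ is even and positive. Thus $p\mid k$. It follows that $bc\gg e$.

Given $e$, there are at most $\tau(e)^3$ choices for $(e_1,e_2,b,c)$. Given these and $m$, we write $k=ck'$, and the remaining variables satisfy
\begin{equation}\label{ranges}
 j\le\Big(\frac{B}{me_1}\Big)^{\frac12},\qquad k'\le\frac{\sqrt2B}{c\sqrt{me_2}}.
\end{equation}
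So there are $O(B^{3/2}/(mc\sqrt e))$ pairs $(j,k')$.

We first dispose of the case $e>Y$. Given $d$ and $b$, the integer $n=a_0a_1$ satisfies $n(n-d)\equiv0$ mod $b$, and so lies in at most $\tau(b)$ classes mod $b$. By the divisor bound there are $O(B^\ve(B^2/b+1))$ choices for $a_0,\dots,a_3$. There are $O(B^3)$ pairs $(a_4,d)$ altogether. Hence this case contributes
\[
 \ll B^{3+\ve}+B^{\frac72+\ve}\sum_{m\le B}\frac1m\sum_{e>Y}e^{-\frac32}\ll B^{\frac72-\frac1{200}+\ve}.
\]

Now let $e\le Y$, and fix $b$, $c$ and all the data in \eqref{factor}. Let $q$ be the product of the odd primes that divide $m^\flat k'^\flat$ but not $e$. Then $q\le Y^2$ and $q\mid d$. For $p\mid q$ put $\lambda_p=5/8$ if $p\mid m$, and $\lambda_p=7/8$ otherwise.

Write $q=q'q''$ with $q''=(q,a_0a_1a_2a_3)$. A prime $p\mid q'$ falls under case (ii) of Proposition~\ref{Prop} if $p\mid m$, and under case (iii) otherwise. As $a_4$ and $d$ are fixed, $\chi_\theta$ is a fixed multiple of $(\frac{a_0}{p})$. Each sign pattern $(\chi_2,\chi_3,\chi_\theta)$ therefore accounts for exactly one eighth of the triples $(a_0,a_2,a_3)\in(\FF_p^\times)^3$. So rigidity confines $(a_0,a_2,a_3)$ to at most $q'^3\prod_{p\mid q'}\lambda_p$ reduced classes mod $q'$.

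We apply Lemma~\ref{det} with $(bq'',q')$ in place of $(b,q)$, and sum over these classes and over the factorisations of $q$. The number of choices for $a_0,\dots,a_3$ is
\begin{equation}\label{inner}
 \ll\frac{\tau(b)^5\psi(d)B^2}{b}\prod_{p\mid q}\Big(\lambda_p+\frac{32}{p}\Big)+Y^7B^{\frac32+\ve}.
\end{equation}
By \eqref{ranges}, the second term contributes $O(Y^8B^{3+\ve})$ in total, which is acceptable.

For the first term we use $\lambda_p+32/p\le\lambda_p(1+1/p)^{52}$ and $\psi(d)\le\psi(m)\psi(e)\psi(k')$. It is therefore
\[
 \ll\frac{\tau(e)^5B^2}{b}\big(\psi(m)\psi(e)\psi(k')\big)^{53}
 \Big(\frac58\Big)^{\omega(m^\flat)}\Big(\frac78\Big)^{\omega_{me}(k'^\flat)}.
\]
Since $m\le B$ and $e\le Y$, the upper limit for $k'$ in \eqref{ranges} lies between $B^{1/3}$ and $B^2$. We sum over $j$ trivially, and over $k'$ by Lemma~\ref{flat} with $r=me$. Using $bc\gg e$, we find that the total contribution is
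\[
 \ll B^{\frac72}(\log B)^{-\frac18}\sum_{e\ge1}\frac{\tau(e)^8\psi(e)^{54}}{e^{3/2}}
 \sum_{m\le B}\Big(\frac58\Big)^{\omega(m^\flat)}\frac{\psi(m)^{54}}{m}.
\]
The sum over $e$ converges. By Lemma~\ref{flat} and partial summation, the sum over $m$ is $O((\log B)^{5/8})$. This completes the proof of Theorem~\ref{Th1}.

\section{Proof of Theorem~\ref{Th2}}\label{LB}

We begin by computing $\cH_p$ at the primes that impose no condition.

\begin{lemma}\label{good}
Let $p$ be an odd prime such that $p\nmid d$ and $v_p(a_4)$ is even. If $p\nmid a_0$, then $\cH_p=\{1\}$. If $p\mid a_0$, then
\[
 \cH_p=\Big\{\Big(\frac{a_3}{p}\Big)^{v_p(a_0)}\Big\}.
\]
\end{lemma}

\begin{proof}
The set $\cH_p$ depends on $a_4$ only modulo squares, so we may assume that $a_4$ is a unit. Any fibre with $p\nmid fg$ is then soluble. If $p\nmid a_0a_2$, the fibre over $(1:0)$ is of this kind. Otherwise one of $f$, $g$ is a multiple of $t^2$ mod $p$. Neither form vanishes identically mod $p$, as $p\nmid d$, so $fg$ has at most three zeros in $\PP^1(\FF_p)$. In both cases $\cH_p\neq\emptyset$.

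Let $(s,t)\in\ZZ_p^2$ be primitive and give a smooth soluble fibre. Suppose that $p\nmid a_0$, so that $\theta$ is a unit. If $f$ is a unit, then $(f,\theta)_p=1$. If not, the same conclusion follows from \eqref{large}.

Suppose now that $p\mid a_0$. Then $d\equiv-a_2a_3$ mod $p$, so $a_2$ and $a_3$ are units. If $t$ is a unit, then $f/a_3$ is a square and $(f,\theta)_p=(a_3,a_0)_p$.

If $p\mid t$, then $g/a_2$ is a square, and the solubility of the fibre gives $(f,-a_4a_2)_p=1$. Moreover, $\theta$ equals $(-a_0a_3)(-a_4a_2)$ up to a square. Finally, $a_3f=(a_3t)^2+a_0a_3s^2$ gives $(a_3f,-a_0a_3)_p=1$. Therefore
\[
 (f,\theta)_p=(f,-a_0a_3)_p=(a_3,-a_0a_3)_p=(a_3,a_0)_p.
\]
In both cases the value is the one stated.
\end{proof}

For the surface \eqref{example} we have $d=1$, $a_4=-1$ and $\theta=a_0=17$. Since $17$ is a square in $\QQ_2$ and in $\mathbb{R}$, we have $\cH_2=\cH_\infty=\{1\}$. By Lemma~\ref{good}, the vector $\ba$ is rigid and $\sigma(\ba)=(\frac3{17})=-1$. This justifies the claim made in the introduction.

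We turn to the general construction. Let $B$ be large, and again put $Y=B^{1/100}$. Choose positive integers $m$, $r$, $j$ and a prime $\varpi$ such that
\begin{equation}\label{params}
 mr\le Y\text{ is odd and squarefree},\qquad
 \frac{B}{4r\sqrt m}<\varpi\le\frac{B}{2r\sqrt m},\qquad j\le\Big(\frac Bm\Big)^{\frac12}.
\end{equation}
Then $\varpi>B/(4Y)>Y$. Put
\[
 d=mr^2\varpi^2\le B^2/4,\qquad a_4=-mj^2,\qquad q=8mr.
\]
With these choices $\theta$ is $a_0$ times a square. At the primes dividing $mr$ we will therefore have $\chi_\theta=(\frac{a_0}{p})$.

Let $\Omega$ be the set of classes $(a_0,a_2,a_3)\in((\ZZ/q\ZZ)^\times)^3$ satisfying the following conditions.
\begin{enumerate}
\item[---] We have $(a_0,a_2,a_3)\equiv(1,m,1)$ mod $8$.
\item[---] For $p\mid m$, the pattern $(\chi_2,\chi_3,(\frac{a_0}{p}))$ is one of the five that give $\#\cH_p=1$ in Proposition~\ref{Prop}(ii).
\item[---] For $p\mid r$, it is one of the seven that give $\#\cH_p=1$ in Proposition~\ref{Prop}(iii).
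\end{enumerate}
Then
\begin{equation}\label{Omega}
 \#\Omega=\Big(\frac58\Big)^{\omega(m)}\Big(\frac78\Big)^{\omega(r)}\varphi(mr)^3.
\end{equation}

Fix a class in $\Omega$, and consider the integer triples in this class such that
\begin{equation}\label{triples}
\begin{gathered}
 B/2<a_0\le B,\qquad 0<a_2,a_3\le B/2,\qquad a_2a_3\equiv-d \bmod a_0,\\
 \Big(\frac{a_0}{\varpi}\Big)=1,\qquad\varpi\nmid a_2.
\end{gathered}
\end{equation}
Set $a_1=(d+a_2a_3)/a_0$, so that $0<a_1\le B$. We have $(a_0,2d)=1$, so $\ba$ is primitive. Hence $\ba\in\cF'$ and $|\ba|\le B$. The form $f$ is positive definite, and in particular irreducible.

We claim that $\ba$ is rigid. At the places $\infty$, $2$ and $\varpi$ the number $\theta$ is a square. The fibre $a_0u^2+a_2v^2=mj^2w^2$ over $(1:0)$ is soluble at these places: at $\infty$ and $2$ because $a_2m$ is a square, and at $\varpi$ because $\varpi\nmid a_0a_2m$. So $\cH_\infty=\cH_2=\cH_\varpi=\{1\}$.

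If $p\mid mr$, then $a_0a_1\equiv a_2a_3\not\equiv0$ mod $p$, and Proposition~\ref{Prop} applies. It shows that $\cH_p$ has a single element, which depends only on the chosen class. All other primes are covered by Lemma~\ref{good}. This proves the claim, and gives
\begin{equation}\label{sign}
 \sigma(\ba)=\sigma_0\Big(\frac{a_3}{a_0}\Big),
\end{equation}
where $\sigma_0=\pm1$ depends only on the chosen class.

We now count the triples \eqref{triples} for which $\sigma(\ba)$ takes a prescribed value. The condition $\varpi\nmid a_2$ may be dropped at the cost of $O(YB^{1+\ve})$. Indeed, there are $O(YB)$ pairs $(a_2,a_3)$ with $\varpi\mid a_2$, and $a_0$ divides $d+a_2a_3$.

If $a_0$ is not a square, then $(\frac{\cdot}{a_0})$ is non-principal. We apply Lemma~\ref{hyperbola} to this character and to the principal character mod $a_0$. By \eqref{sign}, the number of pairs $(a_2,a_3)$ that give the prescribed sign is
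\[
 \frac{\varphi(a_0)}{2a_0^2}\Big(\frac{B}{2q}\Big)^2+O(B^{\frac12+\ve}).
\]

To sum over $a_0$ we write $\varphi(a_0)/a_0=\sum_{h\mid a_0}\mu(h)/h$. Only $h\le B$ coprime to $q\varpi$ occur. For such $h$, the P\'olya--Vinogradov inequality shows that the number of multiples $a_0\in(B/2,B]$ of $h$ that lie in the given class mod $q$ and satisfy $(\frac{a_0}{\varpi})=1$ is
\[
 \frac{B}{4qh}\Big(1-\frac1\varpi\Big)+O(B^{\frac12}\log B).
\]
Since $\sum_{(h,q\varpi)=1}\mu(h)/h^2\ge6/\pi^2$, it follows that $\sum_{a_0}\varphi(a_0)/a_0\gg B/q$. This remains true when the $O(B^{1/2})$ squares are omitted.

As $q\le8Y$, the accumulated error $O(B^{3/2+\ve})$ is negligible in comparison with $B^2/q^3$. We conclude that each class in $\Omega$ yields $\gg B^2/q^3$ rigid vectors of either sign.

The vector $\ba$ determines $m$, $r$, $\varpi$ and $j$, because $m$ is the squarefree part of $d$ and $\varpi$ is its largest prime factor. Given $m$ and $r$, the number of pairs $(\varpi,j)$ satisfying \eqref{params} is $\gg B^{3/2}/(mr\log B)$. By \eqref{Omega}, the number of rigid $\ba\in\cF'$ with $|\ba|\le B$ and prescribed $\sigma(\ba)$ is therefore
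\begin{align*}
 &\gg\frac{B^{\frac72}}{\log B}\sum_{mr\le Y}\frac{\mu^2(2mr)}{mr\,\psi(mr)^3}\Big(\frac58\Big)^{\omega(m)}\Big(\frac78\Big)^{\omega(r)}\\
 &=\frac{B^{\frac72}}{\log B}\sum_{n\le Y}\frac{\mu^2(2n)}{n\,\psi(n)^3}\Big(\frac32\Big)^{\omega(n)}.
\end{align*}
The last sum is the logarithmic mean of a non-negative multiplicative function that is supported on squarefree integers and equals $3/2+O(1/p)$ at primes. By Wirsing's theorem \cite[Theorem~1.1]{IK04} it is $\gg(\log B)^{3/2}$.

By Remark~\ref{Rem}, the vectors with $\sigma(\ba)=-1$ are counted by $N'_{\HP}(B)$, and those with $\sigma(\ba)=1$ are counted by $N'_{\WA}(B)$. This completes the proof of Theorem~\ref{Th2}.

\end{document}
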